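\documentclass[10pt]{amsart}
\calclayout
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\omega}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\BLR}{\operatorname{BLR}}
\newcommand{\lett}{\leq_{\mathrm{tt}}}
\newcommand{\ledom}{\leq_{\mathrm{dom}}}
\newcommand{\eqdom}{\equiv_{\mathrm{dom}}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\conv}{\mathord\downarrow}
\newcommand{\dive}{\mathord\uparrow}
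\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Superhighness and Rates of Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Yu characterized the superhigh sets by domination beyond a threshold
that is boundedly limit recursive in the oracle. We strengthen their theorem
and obtain a characterization with no threshold, in which the oracle enters
only through the rates of growth of the functions it computes. In particular,
superhighness is determined by these rates, and so is
$\emptyset^{(k)}\lett A'$ for every $k$. The characterization has the form
$\forall f\,\exists g$, and we prove that none of the form
$\exists g\,\forall f$, monotone in $g$, exists. Thus superhighness cannot be
expressed as computing one sufficiently fast-growing function. This
impossibility already holds for the $\Delta^0_3$ sets, whereas for the
$\Delta^0_2$ sets we give such an expression. We also show that the class of
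superhigh sets is not $\Sigma^0_3$, which answers a question of Kjos-Hanssen
and Nies.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Several properties of the Turing jump of a set can be read off from how fast
the functions computed by that set grow. A function $g$ \emph{dominates} $f$ if
$f(n)\leq g(n)$ for almost all $n$, and \emph{majorizes} $f$, written
$f\leq g$, if this holds for all $n$. It is \emph{dominant} if it dominates
every recursive function. The basic example is the theorem of
Martin~\cite{Martin66}:
\[
  \emptyset''\leq_TA'
  \quad\Longleftrightarrow\quad
  A\text{ computes a dominant function}.
\]
Such sets are \emph{high}. The \emph{superhigh} sets of
Mohrherr~\cite{Mohrherr86} are those satisfying the stronger condition
$\emptyset''\lett A'$. Kjos-Hanssen and Nies~\cite{KHN09}, citing Martin's
theorem, raised the problem of describing superhighness by domination.

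A first solution was recently given by Zhao and Yu. Let $(\Phi_e)_{e\in\N}$
list the partial recursive functions, and let $\Tot$ be the set of indices of
the total ones. Following Cole and Simpson~\cite{CS07}, let $\BLR(A)$ consist of
the functions that are limits of $A$-recursive approximations with a
recursively bounded number of changes.

\begin{theorem}[Zhao and Yu~{\cite[Theorem~3.1]{Zhao26}}]\label{thm:zy}
The superhigh sets are the sets $A$ for which some $f\leq_TA$ and some
$h\in\BLR(A)$ satisfy
\begin{equation}\label{eq:threshold}
  (\forall e\in\Tot)(\forall n\geq h(e))\;\Phi_e(n)\leq f(n).
\end{equation}
\end{theorem}

Unlike Martin's theorem, this statement consults the oracle a second time,
through $\BLR(A)$. To make the difference precise, write $A\ledom B$ if every
$A$-recursive function is dominated by a $B$-recursive function, and
$A\eqdom B$ if $A\ledom B\ledom A$. The class $\BLR(A)$ is not invariant under
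$\eqdom$: it is countable and contains $A$, while there are continuum many
sets $A\eqdom\emptyset$~\cite{MM68}. So Theorem~\ref{thm:zy} leaves two
questions open. Is superhighness determined by rates of growth at all? If so,
does it amount to computing one sufficiently fast-growing function? We show
that the first answer is yes and the second is no.

As in Martin's proof, we compare functions with running times. Put
\[
  t_e(n)=\min\{s\geq n:(\forall m\leq n)\;\Phi_e(m)[s]\conv\},
\]
where $\min\varnothing=\infty$. In place of asking when domination of $t_e$
begins, we count how often it appears to have begun and then fails.

\begin{definition}\label{def:relapse}
An \emph{$(f,g)$-relapse} of $e$ is an interval $[a,t_e(b)]$ of natural
numbers, where $\max\{a,g(a)\}\leq b$,
\[
  (\forall n\in[a,g(a)])\;t_e(n)\leq f(n),
  \qquad\text{and}\qquad t_e(b)>g(b).
\]
If $t_e(b)=\infty$, the interval is $[a,\infty)$. Let $R_e(f,g)$ be the
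supremum of the sizes of the families of pairwise disjoint $(f,g)$-relapses of
$e$. We say that $g$ \emph{controls} $f$ if $g$ is dominant and there is a
recursive function $r$ with $R_e(f,g)\leq r(e)$ for all $e$.
\end{definition}

Control involves no oracle, and it persists when $f$ is decreased or $g$ is
increased. The main result of Section~\ref{sec:control},
Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:main}
  A\text{ is superhigh}
  \quad\Longleftrightarrow\quad
  (\forall f\leq_TA)(\exists g\leq_TA)\;g\text{ controls }f.
\end{equation}
It also contains a sharper form of Theorem~\ref{thm:zy}: if $A$ is superhigh,
then \emph{every} dominant $A$-recursive function has an $A$-recursive
subsequence satisfying \eqref{eq:threshold} for some $h\in\BLR(A)$. It follows
from \eqref{eq:main} that superhighness is invariant under $\eqdom$.
Theorem~\ref{thm:higher} extends this invariance to the properties
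$\emptyset^{(k)}\leq_TA'$ and $\emptyset^{(k)}\lett A'$, for all $k$.

Section~\ref{sec:jt} examines what happens when one $g$ and one recursive
bound must serve for all $f$. The resulting condition characterizes
JT-hardness, a tracing property studied in \cite{Simpson07,CS07,Barmpalias12}
which is strictly stronger than superhighness~\cite{KHN09}. The two properties
agree on the $\Delta^0_2$ sets~\cite{CS07}. For these sets, and in particular
for the r.e.\ sets, we therefore obtain a characterization of superhighness by
a single fast-growing function (Corollary~\ref{cor:delta2}).

Section~\ref{sec:nonmonotone} shows that these results are optimal. We
construct a superhigh set $A\leq_T\emptyset''$ such that every $A$-recursive
function is majorized by an $A$-recursive function which is not superhigh
(Theorem~\ref{thm:counter}). Hence no relation that persists when $g$ is
increased characterizes superhighness with the quantifiers of \eqref{eq:main}
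in the opposite order. In particular, $\BLR(A)$ cannot be replaced in
Theorem~\ref{thm:zy} by any class of functions independent of $A$. We also
deduce that superhighness, although invariant under $\eqdom$, is not closed
upward under $\ledom$. Finally, Kjos-Hanssen and Nies~\cite[Section~3]{KHN09}
asked whether the superhigh sets form a $\Sigma^0_3$ class. The same
construction gives a negative answer (Corollary~\ref{cor:sigma3}).

\subsection{Preliminaries}

Our notation follows Soare~\cite{Soare87} and Nies~\cite{Nies09}. Functions are
total unless we say otherwise, and a function is called superhigh if its graph
is. We assume that $\Phi_e(m)[s]\conv$ implies $m\leq s$ and $\Phi_e(m)\leq s$.
Thus $t_e$ is nondecreasing, $t_e(n)\geq n$, and the relation $t_e(n)\leq s$ is
recursive. If $e\in\Tot$, then $t_e$ is recursive and majorizes $\Phi_e$.
Otherwise $t_e(n)=\infty$ for almost all $n$. Since finite modifications do not
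affect degrees, ``dominated'' may be replaced by ``majorized'' in the
definition of $\ledom$.

An \emph{approximation} to a set $Y$ is a function $T\colon\N^2\to\{0,1\}$ with
$\lim_sT(e,s)=Y(e)$ for all $e$. It is \emph{$r$-bounded} if each $T(e,\cdot)$
changes at most $r(e)$ times, and \emph{bounded} if it is $r$-bounded for some
recursive $r$. By the limit lemma, $Y\leq_TA'$ exactly when $Y$ has an
$A$-recursive approximation. We need the truth-table version of this fact.

\begin{lemma}[Cole and Simpson~\cite{CS07}]\label{lem:tt}
$Y\lett A'$ if and only if $Y$ has a bounded $A$-recursive approximation.
\end{lemma}

As $\Tot\equiv_{\mathrm{tt}}\emptyset''$, a set is superhigh exactly when it
computes a bounded approximation to $\Tot$. In particular, superhighness is
closed upward under $\leq_T$.

\begin{lemma}\label{lem:monotone}
If $f_0\leq f_1$ and $g_0\geq g_1$, then $R_e(f_0,g_0)\leq R_e(f_1,g_1)$ for
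all $e$. Hence $g_0$ controls $f_0$ whenever $g_1$ controls $f_1$.
\end{lemma}

\begin{proof}
Any $a$ and $b$ meeting the conditions of Definition~\ref{def:relapse} for
$(f_0,g_0)$ also meet them for $(f_1,g_1)$.
\end{proof}

The next lemma applies the familiar device of waiting until two approximations
to the same set agree.

\begin{lemma}\label{lem:sync}
Let $T\leq_TA$ be an approximation to $\Tot$, and let $f\leq_TA$ be dominant.
There is a strictly increasing $x\leq_TA$ such that, whenever $e\leq n$,
\[
  T(e,x(n))=1\quad\Longleftrightarrow\quad t_e(x(n))\leq f(x(n)).
\]
\end{lemma}

\begin{proof}
For fixed $e$ and all large $m$, both $T(e,m)=1$ and $t_e(m)\leq f(m)$ are
equivalent to $e\in\Tot$. So we may let $x(n)$ be the least $m$, greater than
all earlier values of $x$, at which the two conditions agree for every
$e\leq n$.
\end{proof}

\section{Threshold-free domination and superhighness}\label{sec:control}

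We first prove the characterization \eqref{eq:main}. The equivalence of (i) and
(v) below is Theorem~\ref{thm:zy}.

\begin{theorem}\label{thm:main}
The following conditions on a set $A$ are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $A$ is superhigh.
\item Every $f\leq_TA$ is controlled by some $g\leq_TA$.
\item Some dominant $f\leq_TA$ is controlled by some $g\leq_TA$.
\item $A$ is high, and for every dominant $f\leq_TA$ there are a strictly
increasing $x\leq_TA$ and $h\in\BLR(A)$ such that $\Phi_e(n)\leq f(x(n))$
whenever $e\in\Tot$ and $n\geq h(e)$.
\item Some $f\leq_TA$ and $h\in\BLR(A)$ satisfy \eqref{eq:threshold}.
\end{enumerate}
Moreover, the recursive bound in \textnormal{(ii)} can be chosen independently
of $f$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii).
Let $T\leq_TA$ be an $r$-bounded approximation to $\Tot$, with $r$ recursive,
and let $f\leq_TA$. By Martin's theorem and Lemma~\ref{lem:monotone}, we may
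increase $f$ and assume that it is dominant. Take $x$ from
Lemma~\ref{lem:sync}, and put
\[
  g(n)=\max\{f(n),\,x(n),\,f(x(n))\}.
\]
Then $g\leq_TA$ is dominant. Consider an $(f,g)$-relapse $[a,t_e(b)]$ of $e$
with $a\geq e$. We have
\[
  a\leq x(a)\leq g(a)\leq b\leq x(b)\leq g(b)<t_e(b).
\]
Since $x(a)\in[a,g(a)]$, we get $t_e(x(a))\leq f(x(a))$, so $T(e,x(a))=1$. On
the other hand,
\[
  t_e(x(b))\geq t_e(b)>g(b)\geq f(x(b)),
\]
so $T(e,x(b))=0$. Thus $T(e,\cdot)$ changes inside the relapse. In a family of
pairwise disjoint relapses, at most $e$ have left endpoint below $e$. Therefore
$R_e(f,g)\leq e+r(e)$, a bound which does not depend on $f$.

(ii)$\Rightarrow$(iii).
Applying (ii) to any function produces a dominant function $f\leq_TA$. Now
apply (ii) to $f$.

(iii)$\Rightarrow$(i).
Let $f,g\leq_TA$ be as in (iii), with $R_e(f,g)\leq r(e)$ for a recursive $r$.
By Lemma~\ref{lem:monotone}, we may assume that $g(n)\geq n$ for all $n$. Given
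$e$, set $z=0$ and run the following $A$-recursive procedure.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Search for $a\geq z$ such that $t_e(n)\leq f(n)$ for all $n\in[a,g(a)]$.
\item Search for $b\geq g(a)$ such that $t_e(b)>g(b)$.
\item Wait until $t_e(b)$ is seen to be finite. Set $z=t_e(b)+1$ and return
to~(1).
\end{enumerate}
Let $T(e,s)=1$ if the procedure is in step (2) at time $s$, and $T(e,s)=0$
otherwise. Each completion of step (2) yields a relapse $[a,t_e(b)]$, and these
relapses are pairwise disjoint. So step (2) is completed at most $r(e)$ times.
Hence $T(e,\cdot)$ changes at most $2r(e)+1$ times, and the procedure
eventually remains in one step.

If $e\in\Tot$, then step (1) always terminates because $f$ dominates $t_e$, and
step (3) always terminates as well. So the procedure ends in step (2). If
$e\notin\Tot$, then step (2) always terminates, because $t_e(b)=\infty$ for
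large $b$. Thus $T$ is a bounded approximation to $\Tot$.

(i)$\Rightarrow$(iv).
Let $T$ be as in the first paragraph. Given a dominant $f\leq_TA$, take $x$
from Lemma~\ref{lem:sync}. Let $h(e)$ be the least $s\geq e$ such that
$T(e,\cdot)$ is constant on $[s,\infty)$. The natural approximation to $h(e)$
changes only when $T(e,\cdot)$ does, so $h\in\BLR(A)$. If $e\in\Tot$ and
$n\geq h(e)$, then $e\leq n$ and $T(e,x(n))=1$. Consequently
\[
  \Phi_e(n)\leq t_e(n)\leq t_e(x(n))\leq f(x(n)).
\]

(iv)$\Rightarrow$(v) follows from Martin's theorem.

(v)$\Rightarrow$(i).
This is due to Zhao and Yu, and we recall their argument. Choose a recursive
$\theta$ with $\Phi_{\theta(e)}=t_e$ for $e\in\Tot$, and let
$\widehat h\leq_TA$ approximate $h$ with a recursively bounded number of
changes. Put $T(e,s)=1$ if $t_e(n)\leq f(n)$ for all
$n\in[\widehat h(\theta(e),s),s]$, and $T(e,s)=0$ otherwise. By
\eqref{eq:threshold}, $T$ approximates $\Tot$. It is bounded, since
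$T(e,\cdot)$ changes at most once while $\widehat h(\theta(e),\cdot)$ stays
constant.
\end{proof}

Clauses (ii) and (iii) allow superhighness to be passed between two sets
without any reduction of one to the other.

\begin{corollary}\label{cor:invariance}
Let $A$ be superhigh and $A\ledom B$. If some dominant $B$-recursive function
is dominated by an $A$-recursive function, then $B$ is superhigh. In
particular, superhighness is invariant under $\eqdom$.
\end{corollary}

\begin{proof}
Let $f_0\leq_TB$ be dominant, with $f_0\leq f_1$ for some $f_1\leq_TA$. By
Theorem~\ref{thm:main}(ii), some $g_1\leq_TA$ controls $f_1$. Choose
$g_0\leq_TB$ with $g_0\geq g_1$. By Lemma~\ref{lem:monotone}, $g_0$ controls
$f_0$, so $B$ satisfies Theorem~\ref{thm:main}(iii). For the last assertion,
note that $A\ledom B$ provides a dominant $f_0\leq_TB$, and $B\ledom A$
provides $f_1$.
\end{proof}

The invariance extends to all finite iterates of the jump. In the proof we
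pass back and forth between $A$ and $B$ once for each iterate.

\begin{theorem}\label{thm:higher}
If $A\eqdom B$, then for every $k\in\N$,
\[
  \emptyset^{(k)}\leq_TA'\iff\emptyset^{(k)}\leq_TB'
  \qquad\text{and}\qquad
  \emptyset^{(k)}\lett A'\iff\emptyset^{(k)}\lett B'.
\]
\end{theorem}

\begin{proof}
Call a set $Y$ \emph{shared} if it has approximations $L\leq M\leq U$ with
$L,U\leq_TA$ and $M\leq_TB$. The empty set is shared, and every shared set is
recursive in $B'$.

\begin{claim}\label{clm:jump}
If $Y$ is shared and $Y'\leq_TA'$, then $Y'$ is shared.
\end{claim}

\begin{proof}[Proof of the claim]
Let $L,M,U$ witness that $Y$ is shared, and let $T\leq_TA$ approximate $Y'$.
For a binary string $\sigma$, let $J(e,\sigma)$ be $1$ if $\Phi_e^\sigma(e)$
halts within $|\sigma|$ steps, and $0$ otherwise. Put
\[
  S_{n,m}=\{\sigma\in2^n:(\forall j<n)\;L(j,m)\leq\sigma(j)\leq U(j,m)\}.
\]
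This set contains the string $\mu_{n,m}=(M(j,m))_{j<n}$. Let $x(n)$ be the
least $m\geq n$ such that $S_{n,m}$ has exactly one member $\sigma$ and
$J(e,\sigma)\leq T(e,m)$ for all $e\leq n$. Denote this member by $\sigma_n$.
All sufficiently large $m$ qualify, with $\sigma=Y\restr n$, so $x$ is total
and $A$-recursive. Choose $g\leq_TB$ and then $h\leq_TA$ with $x\leq g\leq h$.
Define
\begin{align*}
  L^*(e,n)&=\min\{J(e,\sigma):n\leq m\leq h(n),\ \sigma\in S_{n,m}\},\\
  M^*(e,n)&=\min\{J(e,\mu_{n,m}):n\leq m\leq g(n)\},\\
  U^*(e,n)&=J(e,\sigma_n).
\end{align*}
Then $L^*,U^*\leq_TA$ and $M^*\leq_TB$. Clearly $L^*\leq M^*$, and
$M^*\leq U^*$ because $\sigma_n=\mu_{n,x(n)}$.

If $e\notin Y'$, then $U^*(e,n)\leq T(e,x(n))=0$ for large $n$. If $e\in Y'$,
choose $l$ with $J(e,Y\restr l)=1$. For large $n$ and all $m\geq n$, every
member of $S_{n,m}$ extends $Y\restr l$, so $L^*(e,n)=1$. Hence all three
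functions approximate $Y'$.
\end{proof}

\begin{claim}\label{clm:transfer}
If $Y$ is shared and $Y\lett A'$, then $Y\lett B'$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $L,M,U$ witness that $Y$ is shared, and let $T\leq_TA$ be an $r$-bounded
approximation to $Y$, with $r$ recursive. Let $x(n)$ be the least $m\geq n$
such that $L(e,m)=U(e,m)=T(e,m)$ for all $e\leq n$. Then $x\leq_TA$, and
$M(e,x(n))=T(e,x(n))$ for $e\leq n$. Choose $g\leq_TB$ with $g\geq x$.

Given $e$, put $n_0=e$ and $n_{j+1}=g(n_j)+1$. Let $T^*(e,0)=0$. If
$M(e,\cdot)$ is constant on $[n_j,n_{j+1})$, let $T^*(e,j+1)$ be its value
there. Otherwise let $T^*(e,j+1)=T^*(e,j)$. Then $T^*$ is a $B$-recursive
approximation to $Y$. Since $x(n_j)\in[n_j,n_{j+1})$, a value taken from this
interval equals $T(e,x(n_j))$. The values so taken form a subsequence of
$T(e,\cdot)$, and therefore $T^*$ is $(r+1)$-bounded.
\end{proof}

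If $\emptyset^{(k)}\leq_TA'$, then $\emptyset^{(k)}$ is shared by $k$
applications of Claim~\ref{clm:jump}. Together with Claim~\ref{clm:transfer},
this gives both implications from left to right. The converses hold by
symmetry.
\end{proof}

\section{Uniform control and JT-hardness}\label{sec:jt}

A set $A$ is \emph{JT-hard} if, for every partial $\emptyset'$-recursive
function $\psi$, there are uniformly $A$-r.e.\ sets $V_n$ of recursively
bounded size such that $\psi(n)\in V_n$ whenever $\psi(n)\conv$. We show that
this is the property obtained by choosing $g$ before $f$ in
Theorem~\ref{thm:main}(ii), with a fixed recursive bound. The function $f$ can
then be omitted altogether.

\begin{definition}
A \emph{$g$-delay} of $e$ is an interval $[b,t_e(b)]$ with $t_e(b)>g(b)$. Let
$D_e(g)$ be the supremum of the sizes of the families of pairwise disjoint
$g$-delays of $e$.
\end{definition}

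For $e\in\Tot$, the number $D_e(g)$ is finite exactly when $g$ dominates $t_e$.
For $e\notin\Tot$, it is always finite. So $g$ is dominant if and only if every
$D_e(g)$ is finite, and condition (ii) below is an effective form of dominance.
The translation between tracing and domination in the proof is analogous to
that of Kjos-Hanssen~\cite{KH07} between lowness for randomness and
positive-measure domination.

\begin{theorem}\label{thm:jt}
The following conditions on a set $A$ are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $A$ is JT-hard.
\item There are $g\leq_TA$ and a recursive $r$ such that $D_e(g)\leq r(e)$ for
all $e$.
\item There are $g\leq_TA$ and a recursive $r$ such that $R_e(f,g)\leq r(e)$
for all $e$ and all $f\leq_TA$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii).
Let $\psi(e)$ be the least $m$, if any, with $\Phi_e(m)\dive$. This function is
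partial $\emptyset'$-recursive, so there are sets $V_e$ as in the definition,
with $|V_e|\leq r(e)$ for a recursive $r$. Let $\ell(e,s)$ be the least $m$
with $\Phi_e(m)[s]\dive$. Define $g(n)$ to be the least $s\geq n$ such that
\[
  (\forall e\leq n)\;\bigl[t_e(n)\leq s\ \text{ or }\ \ell(e,s)\in V_{e,s}\bigr].
\]
If $t_e(n)=\infty$, then $\ell(e,s)=\psi(e)\in V_{e,s}$ for all large $s$.
Hence $g$ is total, and $g\leq_TA$.

Let $[b,t_e(b)]$ be a $g$-delay of $e$ with $b\geq e$. Then $\ell(e,g(b))$
belongs to $V_e$ and is at most $b$. If another delay begins at $b^*>t_e(b)$,
then $g(b^*)>t_e(b)$, so $\ell(e,g(b^*))>b$. Disjoint delays beginning at or
after $e$ thus give distinct members of $V_e$, and $D_e(g)\leq e+r(e)$.

(ii)$\Rightarrow$(i).
Let $\psi=\Psi^K$, where $K=\emptyset'$. For each $n$ we define a partial
recursive function $\Phi_e$. By the recursion theorem with parameters, its
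index $e=e(n)$ is a recursive function of $n$ and may be used in the
definition. Put $z_0=0$. Round $i$ of the definition is as follows.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Search for the least $s_i\geq z_i$ with $\Psi^K(n)[s_i]\conv$.
\item Wait until $K$ changes, after stage $s_i$, below the use of this
computation.
\item Declare $\Phi_e(m)=0$ for all $m\leq s_i$. Now $t_e(s_i)$ is finite.
Compute it, and begin the next round with $z_{i+1}=t_e(s_i)+1$.
\end{enumerate}
Let $V_n$ be the set of values $\Psi^K(n)[s_i]$ such that $s_i$ is defined and
$t_e(s_i)>g(s_i)$. These sets are uniformly $A$-r.e. The intervals
$[s_i,t_e(s_i)]$ are pairwise disjoint, so $|V_n|\leq D_e(g)\leq r(e(n))$.

Suppose that $\psi(n)\conv$. Then step (1) always terminates. Since the $s_i$
increase, some round $i$ waits forever in step (2). For this round,
$\Psi^K(n)[s_i]=\psi(n)$ and $t_e(s_i)=\infty$. Hence $\psi(n)\in V_n$.

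(ii)$\Rightarrow$(iii) holds because every $(f,g)$-relapse contains a
$g$-delay.

(iii)$\Rightarrow$(ii).
Suppose that $e$ has pairwise disjoint $g$-delays beginning at
$b_0<b_1<\cdots<b_{2k}$. Let $f$ be the constant function with value $b_{2k}$.
For $j<k$, we have $g(b_{2j})<t_e(b_{2j})<b_{2j+1}$, and every
$n\leq g(b_{2j})$ satisfies $t_e(n)\leq t_e(b_{2j+1})<b_{2k}$. So the intervals
$[b_{2j},t_e(b_{2j+1})]$ with $j<k$ are pairwise disjoint $(f,g)$-relapses.
Thus $k\leq r(e)$, and $D_e(g)\leq2r(e)+2$.
\end{proof}

By Cole and Simpson~\cite{CS07}, a set $A\leq_T\emptyset'$ is superhigh if and
only if it is JT-hard; see also \cite[8.4.27]{Nies09}. For such sets, the
threshold in Theorem~\ref{thm:zy} can therefore be traded for a recursive
bound.

\begin{corollary}\label{cor:delta2}
A set $A\leq_T\emptyset'$ is superhigh if and only if it computes a function
$g$ for which $e\mapsto D_e(g)$ is majorized by a recursive function.
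\end{corollary}

Like dominance, this property of $g$ passes to every function majorizing $g$.

\section{The non-monotonicity of superhighness under domination}
\label{sec:nonmonotone}

We now show that nothing like Corollary~\ref{cor:delta2} holds for the
$\Delta^0_3$ sets. The example is a generic enumeration of the rationals below
a real $\alpha$ that codes $\emptyset''$. Every such enumeration is superhigh.
However, a functional that is total on it will also converge densely often on
enumerations of the rationals below some smaller real $\beta$, and $\beta$ will
be too weak to compute $\emptyset''$.

Three lemmas prepare the construction. The first puts bounded approximations in
a form convenient for diagonalization. A \emph{counter} is a recursive function
$c\colon\N^{<\N}\times\N\to\N$ for which there is a recursive $r$ such that
\[
  \sigma\preceq\tau\quad\Longrightarrow\quad c(\sigma,e)\leq c(\tau,e)\leq r(e).
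\]
For a function $H$, put $c(H,e)=\max_nc(H\restr n,e)$. The pairs of indices for
such $c$ and $r$ form a $\Pi^0_2$ set, so $\emptyset''$ can list all counters.

\begin{lemma}\label{lem:counter}
If a function $H$ is superhigh, then some counter $c$ satisfies
$c(H,e)\equiv\Tot(e)\pmod 2$ for all $e$.
\end{lemma}

\begin{proof}
Let $\Gamma^H$ be an $r$-bounded approximation to $\Tot$, with $r$ recursive.
We may assume that $\Gamma^H(e,0)=0$ for all $e$. Given $\sigma$ and $e$, take
the largest $k\leq|\sigma|$ such that $\Gamma^\sigma(e,s)$ halts within
$|\sigma|$ steps for all $s<k$. Let $c(\sigma,e)$ be the smaller of $r(e)$ and
the number of changes in $(\Gamma^\sigma(e,s))_{s<k}$.
\end{proof}

For $X\in2^\N$, write $0.X=\sum_nX(n)2^{-n-1}$. When used as an oracle, an
irrational real is identified with its binary expansion. A real is
\emph{left-r.e.\ in $B$} if the set of rationals below it is $B$-r.e. The
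infimum of a nonempty $B$-r.e.\ set of rationals in $[0,1]$ is a
$B'$-recursive real, uniformly in an index for the set.

The second lemma is Friedberg's method of forcing the jump~\cite{Friedberg57},
applied to enumerations of a left cut. Jump inversion for enumerations in
general is due to Soskov~\cite{Soskov00}.

\begin{lemma}\label{lem:cut}
Let $F$ be a function, and let $\beta\in(0,1)$ be a real that is not
$F'$-recursive. There is an oracle $B\geq_TF$ such that $\beta$ is left-r.e.\
in $B$ and $B'\leq_T\beta\oplus F'$. The indices witnessing these properties do
not depend on $F$ or $\beta$.
\end{lemma}

\begin{proof}
We build a sequence $Y$ of rationals in $[0,\beta)$ by finite extensions, and
put $B=F\oplus Y$. At step $n$, first append a nonnegative rational from
$(\beta-2^{-n},\beta)$, and call the result $y$. Let $v$ be the infimum of $1$
and the numbers $\max y^*$, where $y^*\succeq y$ ranges over the finite
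sequences of rationals in $[0,1)$ with $\Phi_n^{F\oplus y^*}(n)\conv$. The real
$v$ is $F'$-recursive, uniformly in $y$ and $n$. Hence $v\neq\beta$, and
$\beta\oplus F'$ decides whether $v<\beta$. If so, extend $y$ to such a $y^*$
with $\max y^*<\beta$, which puts $n$ into $B'$. If not, keep $y$. In this case
$n\notin B'$, since all later terms lie below $\beta$. Thus
$B'\leq_T\beta\oplus F'$. Finally, $\sup Y=\beta$.
\end{proof}

The third lemma provides $\alpha$. A set $\mathcal F\subseteq[0,1]$ is
\emph{$Q$-effectively closed} if it is obtained from $[0,1]$ by removing a
$Q$-r.e.\ family of open intervals with rational endpoints. Recall that
$X\in2^\N$ is \emph{DNR relative to $Q$} if $X(e)\neq\Phi_e^Q(e)$ whenever
$\Phi_e^Q(e)\conv$. No such $X$ is $Q$-recursive. We use two standard facts
about a nonempty $\Pi^0_1(Q)$ class $\mathcal P\subseteq2^\N$; see
\cite{JS72,Nies09}. First, by the low basis theorem, it has a member $X$ with
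$(X\oplus Q)'\equiv_TQ'$. Second, if $X\in2^\N$ is DNR relative to $Q$, then
$X\oplus Q$ computes a member of $\mathcal P$, uniformly in an index for
$\mathcal P$.

\begin{lemma}\label{lem:alpha}
Let $C$ be a set. There are a set $P$ with $P'\equiv_T\emptyset''$, sets
$\emptyset'=Q_0\leq_TQ_1\leq_T\cdots\leq_TP$ with uniform reductions, and an
irrational real $\alpha\in(0,1)$ with $\alpha\leq_TC\oplus\emptyset''$, such
that the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\alpha$ is left-r.e.\ in $A$, then $C\lett A'$.
\item Given $i$ and an index for a $Q_i$-effectively closed set $\mathcal F$,
the oracle $C\oplus\emptyset''$ can either verify that
$\alpha\notin\mathcal F$, or find a $Q_{i+1}$-recursive index for a real
$\beta\in\mathcal F$ such that $\beta<\alpha$ and $\beta$ is not
$Q_i$-recursive.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sets $P=\bigoplus_iP_i$ such that $P_0=\emptyset'$ and each
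$P_{i+1}$ is DNR relative to $P_0\oplus\cdots\oplus P_i$. They form a nonempty
$\Pi^0_1(\emptyset')$ class, so one of them satisfies
$P'\equiv_T\emptyset''$. Fix it, and put $Q_i=P_0\oplus\cdots\oplus P_i$.

Let $E$ be the set of all $e$ such that $\Phi_e(e)$ converges to the code of a
truth-table condition that is false of $P'$. Then $E\leq_TP'$, and
$E\not\lett P'$ by diagonalization. Put
\[
  Z=C\oplus E\oplus P,\qquad\alpha=0.Z.
\]
Since $Z$ is not recursive, $\alpha$ is irrational. Suppose that $\alpha$ is
left-r.e.\ in $A$, and let $(\alpha_s)$ be a nondecreasing $A$-recursive
sequence of nonnegative rationals with limit $\alpha$. The parity of
$\lfloor2^{n+1}\alpha_s\rfloor$ converges to $Z(n)$ and changes fewer than
$2^{n+1}$ times. Hence $Z\lett A'$ by Lemma~\ref{lem:tt}. This proves (i). By
the choice of $E$, it also shows that $\alpha$ is not left-r.e.\ in $P$.

For (ii) and a rational $b$, let $\mathcal P_b$ be the class of all
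$X=X_0\oplus X_1\oplus X_2$ such that $0.X\in\mathcal F$, $0.X\leq b$, and
column $i+1$ of $X_2$ is DNR relative to $Q_i$. These classes are uniformly
$\Pi^0_1(Q_i)$. So the set of $b$ with $\mathcal P_b=\varnothing$ is $P$-r.e.,
and hence decidable by $\emptyset''$.

Suppose that $\alpha\in\mathcal F$. Then $Z\in\mathcal P_b$ for every
$b>\alpha$. If $\mathcal P_b$ were empty for every $b<\alpha$, then $\alpha$
would be left-r.e.\ in $P$. Thus either $\alpha\notin\mathcal F$, or
$\mathcal P_b\neq\varnothing$ for some rational $b<\alpha$. Both alternatives
are r.e.\ in $C\oplus\emptyset''$, so we can search until one is verified. In
the second case, we obtain a $Q_{i+1}$-recursive index for some
$X\in\mathcal P_b$. As $X\nleq_TQ_i$, the real $\beta=0.X$ is as required.
\end{proof}

\begin{theorem}\label{thm:counter}
For every set $C$, there is a set $A\leq_TC\oplus\emptyset''$ with the
following properties.
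\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $C\lett A'$.
\item Every function $f\leq_TA$ is majorized by a function $H\leq_TA$ that is
not superhigh.
\item Every $\Pi^0_2$ class containing $A$ has a member $X$ with
$X''\equiv_T\emptyset''$.
\end{enumerate}
\end{theorem}

Each natural number will carry a rational label, and the labels of the members
of $A$ will have supremum $\alpha$. The majorant $H$ will list a thin set of
members of $A$ with label $0$. To defeat a counter, we drive it as high as
possible using only labels below a suitable $\beta<\alpha$. We then promise, as
in Hechler forcing~\cite{Hechler74}, to keep the rest of $A$ very sparse. The
promise ensures that every later initial segment of $H$ could also have been
produced with labels below $\beta$, so the counter never moves again.

\begin{proof}
Take $P$, $(Q_i)_{i\in\N}$ and $\alpha$ from Lemma~\ref{lem:alpha}. Fix a
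recursive map $\lambda\colon\N\to\mathbb Q\cap[0,1)$ that takes every value in
$\mathbb Q\cap[0,1)$ infinitely often. Call $\lambda(k)$ the \emph{label} of
$k$, and call $k$ \emph{blank} if $\lambda(k)=0$.

In this proof a \emph{string} is a nonempty, finite, strictly increasing
sequence of natural numbers, and an infinite set is identified with its
increasing enumeration. The \emph{height} $\|q\|$ of a string $q$ is the
largest label of its entries. For a function $F$, a string $q\succeq p$ is an
\emph{$F$-extension} of $p$ if $q(j)>F(q(j-1))$ whenever $|p|\leq j<|q|$. This
relation is reflexive and transitive.

For a Turing functional $\Psi$, write $\Psi^q(n)\conv$ if the computation on
input $n$, with the range of $q$ as oracle, halts within $\max q$ steps, and
its queries and output are at most $\max q$. This is decidable. For an infinite
set $X$, if $\Psi^q(n)\conv$ for some $q\prec X$, then
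$\Psi^X(n)\conv\leq\max q$. Conversely, if $\Psi^X(n)\conv$, then
$\Psi^q(n)\conv$ for all sufficiently long $q\prec X$.

Define a finite sequence $H_\Psi(q)$ by recursion on $|q|$. It is empty if
$|q|=1$. Call $q$ \emph{ready} for $\Psi$ if $\Psi^q(|H_\Psi(q)|)\conv$, and put
\[
  H_\Psi(q\cat k)=
  \begin{cases}
    H_\Psi(q)\cat k,&\text{if $q$ is ready and $k$ is blank},\\
    H_\Psi(q),&\text{otherwise}.
  \end{cases}
\]

We construct strings $p_i$ and functions $F_i$ such that
\begin{equation}\label{eq:invariants}
  \|p_i\|<\alpha,\qquad F_i'\leq_TQ_i,\qquad F_i\leq F_{i+1},\qquad
  p_{i+1}\text{ is an $F_i$-extension of }p_i,
\end{equation}
and we let $A=\bigcup_ip_i$. Each $F_i$ is given by an index for the reduction
of $F_i'$ to $Q_i$. Let $p_0$ consist of one blank, and let $F_0$ be the
identity. Fix a $\emptyset''$-recursive list of all pairs $(\Psi,c)$, where
$\Psi$ is a functional and $c$ is a counter.

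At stage $i$, let $(\Psi,c)$ be the $i$th pair, and write $F=F_i$. Form an
$F$-extension $p$ of $p_i$ by appending a blank and then a number with label in
$(\alpha-2^{-i},\alpha)$. For each $F$-extension $q$ of $p$ and each $n$, put
\[
  u(q,n)=\inf\bigl(\{1\}\cup
  \{\|q^*\|:q^*\text{ is an $F$-extension of $q$ and }\Psi^{q^*}(n)\conv\}\bigr).
\]
These reals are uniformly $F'$-recursive. Therefore the set
\[
  \mathcal F=[\,\|p\|,1\,]\setminus\bigcup_{q,n}\bigl(\|q\|,u(q,n)\bigr),
\]
where $q$ ranges over the $F$-extensions of $p$, is $Q_i$-effectively closed.
Apply Lemma~\ref{lem:alpha}(ii) to it.

\smallskip
\emph{Case 1: we verify that $\alpha\notin\mathcal F$.}
Since $\|p\|<\alpha<1$, we can find an $F$-extension $q$ of $p$ and an $n$ with
$\|q\|<\alpha<u(q,n)$. Put $p_{i+1}=q$ and $F_{i+1}=F$.

\smallskip
\emph{Case 2: we obtain $\beta\in\mathcal F$.}
The real $\beta$ is not $F'$-recursive. So it differs from $\|p\|$ and from
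every $u(q,n)$, and $\|p\|<\beta<\alpha$. By Lemma~\ref{lem:cut}, there is
$B\geq_TF$ such that $\beta$ is left-r.e.\ in $B$ and $B'\leq_TQ_{i+1}$. The set
\[
  \mathcal S=\{q:q\text{ is an $F$-extension of $p$ and }\|q\|<\beta\}
\]
contains $p$ and is $B$-r.e.

\begin{claim}\label{clm:dense}
For every $q\in\mathcal S$ and every $n$, some $q^*\succeq q$ in $\mathcal S$
satisfies $\Psi^{q^*}(n)\conv$. Moreover, from $q\in\mathcal S$ one can find,
recursively in $B$, a ready string $q^+\succeq q$ in $\mathcal S$ with
$H_\Psi(q^+)=H_\Psi(q)$.
\end{claim}

\begin{proof}[Proof of the claim]
We have $\|q\|<\beta$, $\beta\in\mathcal F$ and $\beta\neq u(q,n)$. Hence
$u(q,n)<\beta$, which gives the first assertion. Apply it with
$n=|H_\Psi(q)|$, and take the shortest $v$ with $q\preceq v\preceq q^*$ and
$\Psi^v(n)\conv$. Then $v\in\mathcal S$. By induction on length, each $v^*$
with $q\preceq v^*\prec v$ satisfies $H_\Psi(v^*)=H_\Psi(q)$ and is not ready.
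So $H_\Psi(v)=H_\Psi(q)$, and $v$ is ready. A string with these properties can
be found by enumerating $\mathcal S$.
\end{proof}

Continuing with Case 2, put
\[
  m(e)=\max\{c(H_\Psi(q),e):q\in\mathcal S\}.
\]
Then $m\leq_TB'\leq_TP$, whereas $\Tot\equiv_TP'$. So we can find $e$ and
$w\in\mathcal S$ with
\begin{equation}\label{eq:diagonal}
  c(H_\Psi(w),e)=m(e)\not\equiv\Tot(e)\pmod2.
\end{equation}
Put $p_{i+1}=w$.

It remains to choose the new promise. We define a tree $\mathcal T$ of finite
sequences of blanks, together with a string $w_\tau$ for each
$\tau\in\mathcal T$. The empty sequence is in $\mathcal T$, and its string is
$w^+$. For $\tau\in\mathcal T$, put $\tau\cat k$ into $\mathcal T$ exactly when
$k$ is blank and $k>F(\max w_\tau)$. In that case $w_\tau\cat k\in\mathcal S$,
and we let $w_{\tau\cat k}=(w_\tau\cat k)^+$. By induction, every $w_\tau$ is
ready, and
\begin{equation}\label{eq:simulation}
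  w_\tau\in\mathcal S,\qquad H_\Psi(w_\tau)=H_\Psi(w)\cat\tau.
\end{equation}
Both $\mathcal T$ and the map $\tau\mapsto w_\tau$ are $B$-recursive. The
members of $\mathcal T$ are strictly increasing, so only finitely many have all
their entries below a given number. Hence
\[
  F_{i+1}(y)=\max\bigl(\{F(y)\}\cup
  \{F(\max w_\tau):\tau\in\mathcal T\text{ has no entry greater than }y\}\bigr)
\]
is a $B$-recursive function, and $F_{i+1}'\leq_TB'\leq_TQ_{i+1}$. This ends
stage $i$.

\smallskip
In both cases \eqref{eq:invariants} is maintained. All searches and all
passages between indices are recursive in $C\oplus\emptyset''$, so
$A\leq_TC\oplus\emptyset''$. By \eqref{eq:invariants}, every string $q$ with
$p_i\preceq q\prec A$ is an $F_i$-extension of $p_i$ of height less than
$\alpha$. The choice of $p$ at each stage ensures that $A$ contains infinitely
many blanks and that the labels of its members have supremum $\alpha$. Thus
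$\alpha$ is left-r.e.\ in $A$, and (i) follows from Lemma~\ref{lem:alpha}(i).

For the remaining properties, fix $\Psi$ with $\Psi^A$ total, and put
$H=\bigcup_{q\prec A}H_\Psi(q)$.

\begin{claim}\label{clm:total}
Case~2 applies at every stage devoted to $\Psi$. The sequence $H$ is infinite,
is recursive in $A$, and majorizes $\Psi^A$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that Case~1 applied at such a stage $i$, with witnesses $q$ and $n$. A
sufficiently long $q^*\prec A$ is an $F_i$-extension of $q$ with
$\Psi^{q^*}(n)\conv$. Then $u(q,n)\leq\|q^*\|<\alpha$, a contradiction.

If $H$ had finite length $n$, then every sufficiently long $q\prec A$ would be
ready, because $\Psi^A(n)\conv$. A later blank of $A$ would then be appended to
$H$, which is impossible. So $H$ is infinite, and clearly $H\leq_TA$. The entry
$H(n)$ follows a string $q\prec A$ with $\Psi^q(n)\conv$, whence
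$\Psi^A(n)\leq\max q<H(n)$.
\end{proof}

\begin{claim}\label{clm:notsuperhigh}
$H$ is not superhigh.
\end{claim}

\begin{proof}[Proof of the claim]
Let $c$ be a counter, and use the notation of Case~2 at a stage $i$ devoted to
$(\Psi,c)$. Write $H=H_\Psi(w)\cat\langle k_0,k_1,\ldots\rangle$. The $k_j$ are
blank members of $A$, with $\max w<k_0<k_1<\cdots$. We show by induction that
$\tau_j=\langle k_0,\ldots,k_{j-1}\rangle$ lies in $\mathcal T$. This is clear
for $j=0$. Assume that $\tau_j\in\mathcal T$, and let $y$ be the member of $A$
immediately preceding $k_j$. Then $y\geq\max w$, and no entry of $\tau_j$
exceeds $y$. Since $w=p_{i+1}$, we obtain
\[
  k_j>F_{i+1}(y)\geq F_i(\max w_{\tau_j}),
\]
so $\tau_{j+1}\in\mathcal T$.

By \eqref{eq:simulation}, every sufficiently long initial segment of $H$ is
therefore of the form $H_\Psi(q)$ with $q\in\mathcal S$. Hence
$c(H,e)\leq m(e)$. As $H_\Psi(w)\prec H$, \eqref{eq:diagonal} gives
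$c(H,e)=m(e)\not\equiv\Tot(e)\pmod2$. The counter $c$ was arbitrary, so
Lemma~\ref{lem:counter} applies.
\end{proof}

Claims~\ref{clm:total} and~\ref{clm:notsuperhigh} prove (ii). For (iii), write
the given $\Pi^0_2$ class as $\{X:\Psi^X\text{ is total}\}$. By
Claim~\ref{clm:total}, Case~2 applies at a stage devoted to $\Psi$. Take $B$
and $\mathcal S$ from that stage. By alternately appending a large blank and
applying Claim~\ref{clm:dense}, the oracle $B$ computes strings
$q_0\prec q_1\prec\cdots$ in $\mathcal S$ with $\Psi^{q_n}(n)\conv$. Their
union $X$ belongs to the class, and
$X''\leq_TB''\leq_TP'\equiv_T\emptyset''$.
\end{proof}

In the following corollaries, $A_0\leq_T\emptyset''$ denotes the superhigh set
given by Theorem~\ref{thm:counter} for $C=\emptyset''$. The first shows that
the order of the quantifiers in \eqref{eq:main} is forced. No definability
assumption is made on the relation in it.

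\begin{corollary}\label{cor:optimal}
Let $S$ be a relation between functions such that $S(f,g)$ and $g\leq g^*$
imply $S(f,g^*)$. Then the equivalence
\[
  A\text{ is superhigh}\quad\Longleftrightarrow\quad
  (\exists g\leq_TA)(\forall f\leq_TA)\;S(f,g)
\]
fails for some $A\leq_T\emptyset''$. In particular, there is no class
$\mathcal D$ of functions, closed upward under majorization, such that the
superhigh sets are the sets computing a member of $\mathcal D$.
\end{corollary}

\begin{proof}
Suppose that the equivalence holds for $A_0$, with witness $g$. Take a function
$H\leq_TA_0$ that majorizes $g$ and is not superhigh. Every $f\leq_TH$ is
recursive in $A_0$, so $S(f,g)$ holds, and hence so does $S(f,H)$. The
equivalence therefore fails for the graph of $H$. For the last assertion, let
$S(f,g)$ mean $g\in\mathcal D$.
\end{proof}

For any fixed class $\mathcal H$, the functions $f$ that satisfy
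\eqref{eq:threshold} for some $h\in\mathcal H$ are closed upward under
majorization. So no such class can take the place of $\BLR(A)$ in
Theorem~\ref{thm:zy}. Next we show that $A\ledom B$ alone does not suffice in
Corollary~\ref{cor:invariance}, even if a single function witnesses it.

\begin{corollary}\label{cor:single}
There are a superhigh set $A$ and a function $G$ such that $G$ dominates every
$A$-recursive function and $G$ is not superhigh.
\end{corollary}

\begin{proof}
Let $A=A_0$. List the $A$-recursive functions as $f_0,f_1,\ldots$ and the
counters as $c_0,c_1,\ldots$. By Theorem~\ref{thm:counter}(ii), there are
$A$-recursive functions $g_0\leq g_1\leq\cdots$, none of them superhigh, with
$f_i\leq g_i$. Let $\sigma_0$ be empty. Given $\sigma_i$, let $\mathcal E_i$ be
the set of proper extensions $\tau$ of $\sigma_i$ such that
$\tau(n)\geq g_i(n)$ whenever $|\sigma_i|\leq n<|\tau|$. The function
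\[
  m_i(e)=\max\{c_i(\tau,e):\tau\in\mathcal E_i\}
\]
has a nondecreasing $g_i$-recursive approximation with a recursive bound on its
values. Since $g_i$ is not superhigh, Lemma~\ref{lem:tt} gives an $e$ with
$m_i(e)\not\equiv\Tot(e)\pmod2$. Choose $\sigma_{i+1}\in\mathcal E_i$ with
$c_i(\sigma_{i+1},e)=m_i(e)$.

Put $G=\bigcup_i\sigma_i$. Every initial segment of $G$ longer than $\sigma_i$
lies in $\mathcal E_i$. Hence $G$ dominates $f_i$, and $c_i(G,e)=m_i(e)$ for
the $e$ chosen at step $i$. By Lemma~\ref{lem:counter}, $G$ is not superhigh.
\end{proof}

We finish with the question of Kjos-Hanssen and Nies on the complexity of the
class of superhigh sets.

\begin{corollary}\label{cor:sigma3}
Every $\Sigma^0_3$ class that contains all superhigh sets contains a
$\mathrm{low}_2$ set. Hence the class of superhigh sets is not $\Sigma^0_3$.
\end{corollary}

\begin{proof}
Such a class is a union of $\Pi^0_2$ classes, one of which contains $A_0$. By
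Theorem~\ref{thm:counter}(iii), it has a member $X$ with
$X''\equiv_T\emptyset''$. This $X$ is not high.
\end{proof}

\begin{remark}
Here $\mathrm{low}_2$ cannot be improved to low. Kjos-Hanssen and
Nies~\cite[Section~3]{KHN09} show, in a proof of a theorem they attribute to
Simpson, that the sets $X$ for which some $Y\lett X'$ is DNR relative to
$\emptyset'$ form a $\Sigma^0_3$ class containing all superhigh sets. That
class has no low member.
\end{remark}

\end{document}
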